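# Gravitational Quasi-Normal Modes of Loop Quantum Black Holes Formed from Gravitational Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we derive the equations for the gravitational quasi-normal modes (QNMs) of the loop quantum black holes formed by dust collapse. These black holes have a mass $M$, a fixed Planck-size area $\alpha$ and a free parameter $B$. Their QNMs at large $B$, where the quantum effects can be observed, were known only for a test scalar field. We work with covariant extended mimetic actions that reproduce the effective spherical dynamics, and obtain an exact axial master equation for every $B\ge0$. In the limit $B\to\infty$ with $Q=\sqrt\alpha B/2$ fixed, we also reduce the polar sector and prove that the two parities are isospectral and have no growing modes. For every action in this class that is analytic in the extrinsic curvature, gravitons propagate on a Reissner–Nordström geometry with squared charge $5Q^2/3$, whereas the scalar field sees $Q^2$. The leading fractional shift of the fundamental quadrupole frequency is then $0.289\,Q^2/M^2$. The graviton horizon disappears when $B$ reaches $\sqrt{3/5}$ of the value at which the metric horizon does.

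## I. Introduction

A newly formed black hole (BH) relaxes by emitting gravitational waves (GWs) at the complex frequencies of its quasi-normal modes (QNMs) [1]. In general relativity (GR), a nonrotating BH has an axial and a polar family of such modes. The two families share one spectrum, which depends only on the mass [2,3]. Both the frequencies and their degeneracy can therefore be used to test quantum corrections to GR.

In effective loop quantum gravity (LQG), a collapsing dust ball has a quantum-corrected exterior [4]. Cafaro and Lewandowski [5] extended this solution to a family of loop quantum black holes (LQBHs) with an extra parameter $B$. Test fields on the $B=0$ member were studied in [6,7], but there the corrections are negligible for macroscopic BHs. Zhang and Wang [8] observed that $B\sim10^{38}$ changes this, and found shifts of several percent in the QNMs of a test scalar field around stellar-mass BHs. They did not have the gravitational perturbation equations, and conjectured that the spin-2 shifts are of the same order. Their recent study with Ghosh of another LQBH again uses a scalar field and leaves GWs to future work [9].

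Gravitational perturbations have been treated for other quantum-corrected or regular BHs [10,11]. For the present model, covariant actions of the extended mimetic type are available [12–14]. Their use for computing QNMs was proposed in [15], and the ambiguity in lifting a spherical model to four dimensions was noted in [16]. Odd-parity perturbations of BHs with a timelike scalar field, including the notion of a separate graviton horizon, were developed in [17]. To our knowledge, the gravitational QNM problem for the family of [5] at large $B$ has not been derived in either parity.

In this paper we derive it, with the following results.

1. The spherical model has covariant completions that are analytic in the extrinsic curvature, and all of them have the same leading correction, Eq. (2.11).
2. For every $B\ge0$, axial perturbations obey the exact master equation (2.19).
3. In the large-$B$ limit, the axial and polar spectra coincide and are determined by Eq. (3.4), which has no growing modes.
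4. For all analytic completions, the conjecture of [8] holds with a definite coefficient. The leading fractional shift of the real frequency is $5/3$ times the scalar one at large multipoles, and $1.73$ times it for $l=2$. Without analyticity, the shift can have either sign or vanish.
5. For the same completions, the largest $B$ that admits a graviton horizon is $\sqrt{3/5}$ times the bound set by the metric horizon.

The paper proceeds as follows. Sec. II introduces the background and the actions, and derives the perturbation equations. Sec. III treats the QNMs, and Sec. IV contains our conclusions.

Before starting, we state the scope of these results. They concern the actions (2.5), whose quantum corrections are algebraic in the extrinsic curvature, as the holonomy corrections of [5] are. We do not claim to derive these actions from full LQG; see [18] for a critical discussion of that relation. The polar sector is treated in the large-$B$ limit, in which terms of relative order $1/B\sim10^{-38}$ are dropped from the field equations. All numbers below follow by arithmetic from closed formulas and published coefficients.

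We set $G$, $\hbar$ and the speed of light to one. A prime denotes $\partial_r$, and $\mu^2\equiv(l-1)(l+2)$.

## II. LQBH Background and Gravitational Perturbations

### A. Loop Quantum Black Holes Formed from Gravitational Collapse

The exterior metric is [5]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{\alpha}{r^2}\left(\frac Mr+\frac B2\right)^2, \tag{2.1}$$

where $\alpha=16\sqrt3\,\pi\gamma^3\ell_{\rm pl}^2$ and $\gamma\approx0.2375$. We take $B\ge0$, which corresponds to a flat or open dust ball. Define

$$\zeta\equiv\tfrac12\sqrt\alpha\approx0.54\,\ell_{\rm pl},\qquad Q\equiv\zeta B. \tag{2.2}$$

By the *large-$B$ limit* we mean $B\to\infty$ at fixed $M$ and $Q$. This is the regime of [8]. In it, $f=1-2M/r+Q^2/r^2+O(1/B)$, and a metric horizon exists up to $B_{\max}=M/\zeta$.

The effective equations of [5] are written in the dust time $\tau$, with $d\tau=E\,dt+w\,dr/f$. In this time,

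$$ds^2=-d\tau^2+\frac{(dr+w\,d\tau)^2}{E^2}+r^2d\Omega^2,\qquad E^2=1+B,\quad w=\sqrt{E^2-f}. \tag{2.3}$$

The slices of constant $\tau$ have principal curvatures $k_1=-w'$ and $k_2=k_3=-w/r$. The holonomy variable $b$ satisfies

$$k_2=\frac{\sin2\zeta b}{2\zeta},\qquad s(b)\equiv\frac{\sin^2\zeta b}{\zeta^2}=\frac B{r^2}+\frac{2M}{r^3}. \tag{2.4}$$

We work on the low-curvature branch $|2\zeta b|<\pi/2$.

### B. Covariant Actions

Following [12–14], we promote $\tau$ to a field $\phi$ and consider

$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R+\mathcal L(K)+\lambda\,(\nabla^\mu\phi\nabla_\mu\phi+1)\Big],\qquad K^\mu{}_\nu=-\nabla^\mu\nabla_\nu\phi. \tag{2.5}$$

Here $\zeta^2\mathcal L$ is a function of the traces of $\zeta K$, $(\zeta K)^2$ and $(\zeta K)^3$. In the gauge $\phi=\tau$ the lapse equals one, its equation determines $\lambda$, and $K$ is the extrinsic curvature. With $h_{ij}$ the spatial metric, the action becomes

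$$I=\frac1{16\pi}\int d\tau\,d^3x\sqrt h\,\big[{}^{(3)}\!R+\mathcal G(K)\big],\qquad \mathcal G={\rm tr}K^2-({\rm tr}K)^2+\mathcal L. \tag{2.6}$$

The model of [5] corresponds to

$$\mathcal G(k_1,k_2,k_2)=6s(b)-4b\,(k_1+2k_2),\qquad b=\frac{\arcsin2\zeta k_2}{2\zeta}; \tag{2.7}$$

compare Eq. (11) of [15]. To check this, define $p_i=\frac12\partial\mathcal G/\partial k_i$. Then

$$p_1=-2b,\qquad p_2=p_3=-2b-\frac{k_1-k_2}{\cos2\zeta b}. \tag{2.8}$$

The Legendre transform is $\mathcal H=2\sum p_ik_i-\mathcal G=-6s-2(p_1-p_2)\,ds/db$. In the areal gauge the momentum constraint reads $rb'=p_1-p_2$, so $\mathcal H=-2(r^3s)'/r^2$. The Hamiltonian density $\frac14r^2\sqrt{h_{rr}}\,(\mathcal H-{}^{(3)}\!R)$ is then exactly Eq. (11) of [5]. Since the Legendre transformation is invertible, that Hamiltonian also forces (2.7).

We call any $\mathcal G$ obeying (2.7) a *completion*. If it is smooth near the background, then (2.3) solves its four-dimensional equations, because reduction by the compact group $SO(3)$ commutes with variation.

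To construct completions, put $\bar k={\rm tr}K/3$, $\Sigma=K-\bar k\mathbb 1$ and $\Gamma(k)=\mathcal G(k,k,k)$. Note that $d\Gamma/dk=-12b$. With $y=k_2-\bar k$, the right-hand side of (2.7) equals

$$\Gamma(\bar k+y)-y\,\frac{d\Gamma}{dk}(\bar k+y)=\mathcal G_e(\bar k,y^2)+y^3\,\mathcal G_o(\bar k,y^2). \tag{2.9}$$

The functions $\mathcal G_e$ and $\mathcal G_o$ are analytic near the origin, because the left-hand side has no term linear in $y$. In spherical symmetry, ${\rm tr}\Sigma^2=6y^2$ and ${\rm tr}\Sigma^3=-6y^3$. We shall consider two types of completion.

**Type I (analytic).** Here $\mathcal G$ is any completion given by a convergent power series in the three traces. One example follows from (2.9) by the replacements $y^2\to{\rm tr}\Sigma^2/6$ and $y^3\to-{\rm tr}\Sigma^3/6$. A similar use of cubic invariants is familiar from quasi-topological gravity [19].

**Type II (two-invariant).** Here we set $y=-\sqrt{{\rm tr}\Sigma^2/6}$ in (2.9), with the sign appropriate to (2.3). The result depends only on ${\rm tr}K$ and ${\rm tr}K^2$, like the potentials used in [13,14]. It is smooth near the background, but it is not analytic at $K=0$.

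Type I completions are unique at low order. Each homogeneous term in the difference of two of them is a symmetric polynomial in the $k_i$ that vanishes at $k_2=k_3$. Being even under $k_2\leftrightarrow k_3$, it is divisible by $(k_2-k_3)^2$. By symmetry it is divisible by $\prod_{i<j}(k_i-k_j)^2$, which has degree six. Hence (2.7) fixes all terms of degree at most five.

Using $b=k_2+\frac23\zeta^2k_2^3+\dots$, we find

$$\mathcal L(k_1,k_2,k_2)=\zeta^2\left(\tfrac23k_2^4-\tfrac83k_1k_2^3\right)+O(\zeta^4K^6). \tag{2.10}$$

Let $S_1,S_2,S_3$ be the elementary symmetric polynomials of the $k_i$. At $k_2=k_3$ we have $S_2^2-4S_1S_3=k_2^4-4k_1k_2^3$. Therefore *every type I completion has*

$$\mathcal L=\tfrac23\zeta^2\left(S_2^2-4S_1S_3\right)+O(\zeta^4K^6). \tag{2.11}$$

### C. Axial Perturbations for Arbitrary $B$

By spherical symmetry it suffices to consider axisymmetric perturbations. The axial ones are obtained by replacing $d\varphi$ in (2.3) with $d\varphi+A$, where $A$ is a one-form in $(\tau,r,\theta)$ [3]. This leaves the lapse and the volume element unchanged.

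Let $\mathcal F=dA$. Indices $0,1,2,3$ refer to the coframe $d\tau$, $(dr+w\,d\tau)/E$, $r\,d\theta$, $r\sin\theta\,(d\varphi+A)$. The only changes in the curvatures are

$$K_{i3}=\tfrac12r\sin\theta\,\mathcal F_{0i}\quad(i=1,2),\qquad \delta{}^{(3)}\!R=-\tfrac12r^2\sin^2\theta\,\mathcal F_{12}^2. \tag{2.12}$$

Thus $\delta\,{\rm tr}K^2=2\sum_iK_{i3}^2$ and $\delta\,{\rm tr}K^3=3\sum_i(k_i+k_3)K_{i3}^2$. Writing $\mathcal G_{,j}=\partial\mathcal G/\partial\,{\rm tr}K^j$, we obtain $\delta\mathcal G=2K_{13}^2/a+2K_{23}^2/c$ at second order, where

$$\frac1a=\mathcal G_{,2}+\tfrac32(k_1+k_2)\,\mathcal G_{,3}=\frac{p_1-p_2}{k_1-k_2},\qquad \frac1c=\mathcal G_{,2}+3k_2\,\mathcal G_{,3}=\lim_{k_3\to k_2}\frac{p_2-p_3}{k_2-k_3}. \tag{2.13}$$

By (2.8), every completion has

$$a=\cos2\zeta b=1-2\zeta^2\left(\frac B{r^2}+\frac{2M}{r^3}\right). \tag{2.14}$$

For type II, $\mathcal G_{,3}=0$. For type I, we use $\mathcal G=-2S_2+\mathcal L$ with (2.11), together with $(\partial_{k_2}-\partial_{k_3})(S_1,S_2,S_3)=-(k_2-k_3)(0,1,k_1)$. This gives

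$$c_{\rm I}=1+\tfrac23\zeta^2\left(k_2^2-2k_1k_2-2k_1^2\right)+O(\zeta^4K^4),\qquad c_{\rm II}=a. \tag{2.15}$$

The quadratic action is

$$I_2=\frac1{32\pi}\int d^4x\sqrt{-g}\;r^2\sin^2\theta\left(\frac{\mathcal F_{01}^2}{a}+\frac{\mathcal F_{02}^2}{c}-\mathcal F_{12}^2\right). \tag{2.16}$$

For $l\ge2$, the condition $A_\theta=0$ fixes the gauge completely. Write $A=\mathcal A\,\Theta(\theta)$, where $\mathcal A$ is a one-form in $(\tau,r)$ and $\Theta=dP_l(\cos\theta)/d\cos\theta$. Since $\int\sin^3\theta\,(\partial_\theta\Theta)^2d\theta=\mu^2\int\sin^3\theta\,\Theta^2d\theta$, the two-dimensional Lagrangian is proportional to

$$\frac{r^4}{a}(d\mathcal A)_{01}^2+\mu^2r^2\left(\frac{\mathcal A_0^2}{c}-\mathcal A_1^2\right).$$

As in [20], we introduce an auxiliary field $\chi$ and replace the first term by $2\chi(d\mathcal A)_{01}-a\chi^2/r^4$. After an integration by parts, the equations for $\mathcal A$ are algebraic:

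$$\mathcal A_0=-\frac{cE\chi'}{\mu^2r^2},\qquad \mathcal A_1=-\frac{\partial_\tau\chi-w\chi'}{\mu^2r^2}.$$

Substituting them back gives, up to a constant factor, the Lagrangian

$$\frac1{r^2}\left[(\partial_\tau\chi-w\chi')^2-cE^2\chi'^2-\frac{a\mu^2}{r^2}\chi^2\right]. \tag{2.17}$$

Now define

$$F\equiv cE^2-w^2=f+(1+B)(c-1),\qquad dx=\frac{\sqrt c}{F}\,dr,\qquad dT=\frac1E\left(d\tau-\frac wF\,dr\right). \tag{2.18}$$

The vector $\partial_T=E\partial_\tau$ is the Killing vector $\partial_t$ of (2.1). With $z=c^{1/4}/r$, the action takes the form

$$\int dT\,dx\;z^2\left[(\partial_T\chi)^2-(\partial_x\chi)^2-\frac{a\mu^2F}{cr^2}\chi^2\right].$$

Setting $z\chi=e^{-i\omega T}\Psi$, we obtain *the exact axial master equation*

$$\frac{d^2\Psi}{dx^2}+(\omega^2-V)\Psi=0,\qquad V=\frac{a\mu^2F}{c\,r^2}+\frac1z\frac{d^2z}{dx^2}. \tag{2.19}$$

It is a generalized Regge–Wheeler equation of the kind studied in [17], and reduces to that of GR when $\zeta=0$. Radial gravitons follow $dr/d\tau=-w\pm E\sqrt c$, so their horizon $r_g$ is the largest zero of $F$. For $B=0$, we find $F_{\rm I}=f+\alpha M/(2r^3)+O(\alpha^2)$ and $F_{\rm II}=f-\alpha M/r^3$.

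At large $B$ we have $w^2=B+O(1)$ and $k_1/k_2=O(1/B)$. Hence $\zeta^2k_2^2=Q^2/(Br^2)+O(B^{-2})$. Both $a$ and $c$ tend to one, but the product $(1+B)(c-1)$ stays finite:

$$F=1-\frac{2M}r+\frac q{r^2}+O(B^{-1}),\qquad q\equiv\eta Q^2,\qquad \eta_{\rm I}=\frac53,\quad \eta_{\rm II}=-1. \tag{2.20}$$

The reason is kinematic. In the dust frame the graviton speed differs from one by only about $10^{-38}$, but that frame moves with a Lorentz factor $E\sim10^{19}$. The terms of degree six and higher, which distinguish the type I completions from each other, enter (2.20) only at order $1/B$.

### D. Perturbations of Both Parities for Large $B$

Put $\phi=E\psi$, $\Lambda=E^2\lambda$ and $u_\mu=-\nabla_\mu\psi$. Write $\mathcal L=\zeta^2P(K)+O(\zeta^4K^6)$, with $P$ homogeneous of degree four. The constraint becomes $u^\mu u_\mu=-E^{-2}$. Also $\zeta^2E^4=Q^2+O(1/B)$ and $\zeta^4E^6=O(1/B)$. Up to terms of order $1/B$, the action is therefore

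$$I_\infty=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R+Q^2P(\nabla u)+\Lambda\,u^\mu u_\mu\big]. \tag{2.21}$$

On the background, $d\psi=dv-dr/[E(E+w)]$, where $v$ is the advanced time of (2.1). Thus $\psi\to v$ in the limit.

Terms that vanish on the constraint surface only redefine $\Lambda$. We may therefore simplify (2.21) using the fact that $u$ is a null gradient, and hence an affinely parametrized geodesic field. The eigenvalues of $\nabla^\mu u_\nu$ are then $0$, $0$ and $\varrho\pm\sigma$. Here $2\varrho=\nabla_\mu u^\mu$ is the expansion, and $2\sigma^2=\sigma_{AB}\sigma^{AB}$ is the squared shear. On the background, $\varrho=-1/r$ and $\sigma=0$.

For type I, Eq. (2.11) gives $P=\frac23(\varrho^2-\sigma^2)^2$. For type II, we have $\bar k=2\varrho/3$ and $y=\varrho/3+\sigma^2/(2\varrho)+O(\sigma^4)$. Inserting $k_2=\bar k+y$ and $k_1=\bar k-2y$ into (2.10) gives $P=\frac23\varrho^4+4\varrho^2\sigma^2+O(\sigma^4)$. In both cases,

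$$P=\tfrac23\varrho^4-2(\eta-1)\varrho^2\sigma^2+O(\sigma^4), \tag{2.22}$$

with $\eta$ as in (2.20).

The first term can be removed by the Kerr–Schild redefinition

$$\hat g_{\mu\nu}=g_{\mu\nu}+Q^2\varrho^2u_\mu u_\nu. \tag{2.23}$$

This leaves $\sqrt{-g}$, $u^\mu$, $\varrho$ and $\sigma^2$ unchanged, so it is invertible. For $g=\hat g+H\,u\otimes u$ with $u$ null and geodesic, one has the exact identity [21]

$$R=\hat R-H\hat R_{\mu\nu}u^\mu u^\nu+\hat\nabla_\mu\hat\nabla_\nu(Hu^\mu u^\nu).$$

In our case $H=-Q^2\varrho^2$. The Raychaudhuri equation reads $\hat R_{\mu\nu}u^\mu u^\nu=-2u^\mu\partial_\mu\varrho-2\varrho^2-2\sigma^2$. Combining it with $\hat\nabla_\mu(\varrho^3u^\mu)=3\varrho^2u^\mu\partial_\mu\varrho+2\varrho^4$, we get

$$\varrho^2\hat R_{\mu\nu}u^\mu u^\nu=-\tfrac23\varrho^4-2\varrho^2\sigma^2-\tfrac23\hat\nabla_\mu(\varrho^3u^\mu).$$

The $\varrho^4$ terms cancel, and up to boundary terms

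$$I_\infty=\frac1{16\pi}\int d^4x\sqrt{-\hat g}\,\big[\hat R-2q\,\varrho^2\sigma^2+O(\sigma^4)+\Lambda\,u^\mu u_\mu\big]. \tag{2.24}$$

The background is now simple. The metric $\hat g$ is Schwarzschild, with $f_0=1-2M/r$, while $\psi=v$ and $\Lambda=0$. Undoing (2.23) returns $f=f_0+Q^2/r^2$, as it should. At linear order, the quantum corrections reside entirely in the shear term.

We use the ingoing Bondi–Sachs gauge, in which $\psi=v$ and

$$d\hat s^2=-\Big(f_0+\frac Wr\Big)e^{2\beta}dv^2+2e^{2\beta}dv\,dr+r^2(\Omega_{AB}+J_{AB})(dx^A+U^Adv)(dx^B+U^Bdv). \tag{2.25}$$

Here $\Omega_{AB}$ is the unit sphere metric, with derivative $D_A$, and $\det(\Omega+J)=\det\Omega$. The constraint holds identically.

To first order, the orthonormal components of the shear are $-J'_{AB}/2$. The new term thus adds $-\frac14qJ'_{AB}J'^{AB}$ to the Lagrangian per unit solid angle. The corresponding term of the Einstein–Hilbert Lagrangian is $-\frac14r^2f_0J'_{AB}J'^{AB}$. Consequently, the linearized equations for $W$, $\beta$ and $U^A$ are those of GR. In the equation for $J_{AB}$, the function $f_0$ is replaced by

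$$F=1-\frac{2M}r+\frac q{r^2}.$$

From now on $F$ denotes this limiting function, unless we refer to (2.19).

We take the GR equations from [22,23], with retarded time replaced by $-v$. The first is

$$\beta'=0. \tag{2.26}$$

We shall need the others only for $\beta=0$, where they become

$$(r^4U_A')'+r^2D^BJ'_{AB}=0, \tag{2.27}$$

$$2W'=D^AD^BJ_{AB}+r^{-2}D^A(r^4U_A)', \tag{2.28}$$

$$2\big(r^2D_{\langle A}U_{B\rangle}\big)'=(r^2FJ'_{AB})'+2r\,(r\,\partial_vJ_{AB})'. \tag{2.29}$$

Angle brackets denote the symmetric trace-free part.

## III. Quasi-Normal Modes of LQBHs

### A. Isospectrality

Assume $q<M^2$, so that $r_g=M+\sqrt{M^2-q}$ is a simple zero of $F$. As usual, we cut the frequency plane along the negative imaginary axis and take $\omega\neq0$ with $-\pi/2<\arg\omega<3\pi/2$.

Consider a linearized solution $(\delta\hat g,\delta\psi,\delta\Lambda)$ of (2.24) proportional to $e^{-i\omega v}$. It is a QNM if its radial functions satisfy two conditions.

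- They are analytic at $r_g$ and along the ray $r\in r_g+e^{i\vartheta}[0,\infty)$, where $\vartheta=\pi/2-\arg\omega$.
- They decay exponentially along this ray, together with their derivatives.

This is the standard complex-contour form of the QNM boundary conditions. An outgoing wave behaves as $e^{2i\omega r}$ and decays along the ray. Incoming perturbations, of the metric or of the dust clock, behave as powers of $r$ and are excluded.

*Gauge.* Every QNM can be brought to the form (2.25) by a gauge vector $\xi$ that obeys the same two conditions. First choose $\xi^v=-\delta\psi$, after which the constraint gives $\delta\hat g_{rr}=0$. Next remove $\delta\hat g_{rA}$ by integrating the equation for $\partial_r\xi^A$ from infinity. Finally, fix the determinant algebraically with $\xi^r$. No decaying gauge freedom remains.

*Reduction to one equation.* By (2.26) and decay, $\beta=0$. Expand

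$$U_A=U(r)\,e^{-i\omega v}Y_A,\qquad J_{AB}=2J(r)\,e^{-i\omega v}D_{\langle A}Y_{B\rangle},$$

where $Y_A=D_AY_{lm}$ for polar modes and $Y_A=\epsilon_A{}^BD_BY_{lm}$ for axial modes. In *both* cases $2D^BD_{\langle A}Y_{B\rangle}=-\mu^2Y_A$. For $l\ge2$, Eqs. (2.27) and (2.29) therefore take the same form in the two parities. With $\chi\equiv r^4U'$, they read

$$\chi'=\mu^2r^2J',\qquad (r^2U)'=(r^2FJ')'-2i\omega r\,(rJ)'. \tag{3.1}$$

Define

$$C\equiv F\chi'-i\omega\chi-\mu^2r^2(U+i\omega J). \tag{3.2}$$

Using the first equation of (3.1), we find

$$C'=\mu^2\big[(r^2FJ')'-2i\omega r(rJ)'-(r^2U)'\big].$$

The second equation of (3.1) is thus equivalent to $C'=0$. Since $C$ decays along the ray, $C=0$. On the other hand,

$$\left(\frac C{r^2}\right)'=\left(\frac{F\chi'-i\omega\chi}{r^2}\right)'-\frac{i\omega\chi'}{r^2}-\frac{\mu^2\chi}{r^4}. \tag{3.3}$$

Set the right-hand side to zero, and substitute $\chi=r\,e^{i\omega x}\Psi$ with $dx=dr/F$. The potential that results is $F(\mu^2+2F-rF')/r^2$, so

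$$\boxed{\ \frac{d^2\Psi}{dx^2}+\left[\omega^2-\left(1-\frac{2M}r+\frac{\eta Q^2}{r^2}\right)\left(\frac{l(l+1)}{r^2}-\frac{6M}{r^3}+\frac{4\eta Q^2}{r^4}\right)\right]\Psi=0.\ } \tag{3.4}$$

The conditions on $\chi$ say that $\Psi\sim e^{-i\omega x}$ at $r_g$ and $\Psi\sim e^{i\omega x}$ at infinity. If $\Psi=0$, then $U$, $J$ and $W$ are constant in $r$, and so they vanish. The same happens for $l=0,1$, where $J_{AB}=0$ and (2.27) forces $U_A=0$.

*Reconstruction.* Conversely, let $\Psi$ solve (3.4) with these boundary conditions, and choose either parity. Set $\beta=0$. Obtain $U$, $J$ and $W$ by integrating $U'=\chi/r^4$, $J'=\chi'/(\mu^2r^2)$ and (2.28) from infinity along the ray. These functions are analytic and decay. By (3.3), $C/r^2$ is constant and hence zero. Thus (2.26)–(2.29) all hold.

It remains to check the other field equations. Let $\mathcal E^{\mu\nu}$ and $\mathcal E_\psi$ be the linearized Euler–Lagrange expressions for $\hat g$ and $\psi$. Equations (2.26)–(2.29) state that $\mathcal E^{v\mu}=0$ and $\mathcal E^{\langle AB\rangle}=0$. Diffeomorphism invariance gives $\hat\nabla_\mu\mathcal E^\mu{}_\nu\propto\mathcal E_\psi\,\partial_\nu v$, with a nonzero constant of proportionality. We now follow the usual Bondi argument.

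1. The $r$ component of this identity gives $\Omega_{AB}\mathcal E^{AB}=0$.
2. The angular components then give $(r^2\mathcal E^r{}_A)'=0$, so $\mathcal E^r{}_A=0$ by decay.
3. The multiplier enters only through $\delta\Lambda\,u^\mu u^\nu$, with $u=-\partial_r$. The equation $\mathcal E^{rr}=0$ therefore determines $\delta\Lambda$, which is analytic and decays.
4. The $v$ component finally gives $\mathcal E_\psi=0$.

We have proved the following result.

> *In the large-$B$ theory (2.21), with $\eta Q^2<M^2$, the QNMs of each parity and each $(l,m)$ with $l\ge2$ are, modulo gauge, in one-to-one correspondence with those of Eq. (3.4). The axial and polar spectra coincide for all overtones. The dust clock adds no QNMs, and there are none with $l=0,1$. All analytic completions have $\eta=5/3$, and the two-invariant completion has $\eta=-1$.*

Equation (3.4) is also the large-$B$ limit of (2.19). That equation was derived in a different gauge and without the redefinition (2.23), so the agreement is an independent check. The same radial potential has appeared for axial perturbations of a braneworld BH with a tidal charge [24]. Here it governs both parities, and its coefficient is fixed by the effective LQG Hamiltonian.

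Analyticity is what makes $\eta$ definite. For any real $\kappa$, the combination $\kappa\,\mathcal G_{\rm I}+(1-\kappa)\,\mathcal G_{\rm II}$ is again a completion. The derivation applies to it unchanged, with $\eta=8\kappa/3-1$. For $\kappa=3/8$ the gravitational spectrum is exactly that of Schwarzschild, although the scalar spectrum is shifted.

### B. Stability and the Graviton Horizon

Consider (2.19), assuming that $r_g$ is a simple zero of $F$ and that $a,c>0$ for $r\ge r_g$. The positivity assumption holds for a macroscopic $r_g$, where $a$ and $c$ are extremely close to one. Equation (3.4) is the special case $a=c=1$.

A mode with ${\rm Im}\,\omega>0$ would decay exponentially at both ends of the real $x$ axis. Multiplying the equation by $\bar\Psi$ and integrating by parts gives

$$\omega^2\int|\Psi|^2dx=\int\left[z^2\left|\frac{d}{dx}\frac\Psi z\right|^2+\frac{a\mu^2F}{c\,r^2}|\Psi|^2\right]dx>0. \tag{3.5}$$

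Then $\omega$ would be real, a contradiction. For real $\omega\ne0$, the conserved flux ${\rm Im}(\bar\Psi\,d\Psi/dx)$ has opposite signs at the two ends, which forces $\Psi=0$. Hence *all axial QNMs are damped for every such $B$, and all QNMs of both parities are damped in the large-$B$ theory.*

For type II, the graviton horizon $r_g=M+\sqrt{M^2+Q^2}$ always exists and lies outside the metric horizon. For type I it lies inside, and it exists only if

$$B\le\sqrt{3/5}\;B_{\max}\approx0.775\,B_{\max}. \tag{3.6}$$

The loss of the horizon is not an artifact of the limit. At finite $B$, Eqs. (2.15) and (2.18) give

$$F_{\rm I}=1-\frac{2M}r+\frac{5Q^2}{3r^2}\left[1+O\!\left(\frac1B+\frac M{Br}+\frac{\zeta^2B}{r^2}\right)\right]. \tag{3.7}$$

Moreover, $1-2M/r+q/r^2\ge(q-M^2)/r^2$. For fixed $Q/M>\sqrt{3/5}$ and large $B$, it follows that $F_{\rm I}>0$ throughout $r\gg\zeta\sqrt B$. By (2.4), $\zeta\sqrt B$ is the scale of the bounce radius.

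Thus, for $\sqrt{3/5}<B/B_{\max}<1$, light is trapped, but radial gravitons can escape from all radii well above the bounce. No horizon boundary condition is available there, and the ringdown cannot be fixed by the low-curvature exterior alone. The nearly extremal $3M_\odot$ examples of [8], which show the largest scalar deviations, lie in this range.

### C. Frequencies

At large $l$ and fixed overtone number $n$, the frequencies follow from the maximum of $F/r^2$ [25]. For (3.4) this gives

$$\omega=\sqrt{\frac{r_c-M}{2r_c^3}}\left[l+\frac12-i\left(n+\frac12\right)\sqrt{2-\frac{3M}{r_c}}\right]+O(l^{-1}),\qquad r_c=\frac{3M+\sqrt{9M^2-8q}}2. \tag{3.8}$$

The scalar field obeys the same formula with $q=Q^2$. To first order in $q$, the fractional shifts of the real and imaginary parts are $q/(6M^2)$ and $q/(18M^2)$. The gravitational shifts are therefore $\eta$ times the scalar ones.

Table I evaluates (3.8) for the three BHs tabulated in [8]. Its scalar column agrees with the $l=6$, $n=0$ results given there.

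**Table I.** Percent shifts of $({\rm Re}\,\omega,\ |{\rm Im}\,\omega|)$ from their GR values at large $l$. The rows correspond to $M/M_\odot=20,10,5$ in [8].

| $Q/M$ | Scalar field | Gravitational, type I | Gravitational, type II |
|---|---|---|---|
| 0.15 | (0.38, 0.12) | (0.63, 0.21) | (−0.37, −0.13) |
| 0.30 | (1.55, 0.49) | (2.65, 0.79) | (−1.45, −0.51) |
| 0.60 | (6.9, 1.7) | (13.1, 1.9) | (−5.3, −2.1) |

We compare at equal $Q/M$, inferred from the horizon radii reported in [8]. The reason is that (2.2) gives $B_{\max}\approx5.08\times10^{38}$ for $3M_\odot$, a factor $\sqrt2$ below the value quoted there. None of our ratios depends on this normalization.

For the quadrupole we use the parametrized formalism of Cardoso et al. [26]. Take a Schwarzschild BH of horizon radius $r_g$, and add $(1-r_g/r)\,r_g^{-2}\sum_j\alpha_j(r_g/r)^j$ to its Regge–Wheeler potential. To first order, $r_g\omega$ changes by $\sum_j\alpha_je_j$. For $l=2$ and $n=0$, their Table I gives

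$$e_0=0.24725+0.092643i,\quad e_3=0.058491-0.0037179i,\quad e_4=0.036679-0.0004387i.$$

Write $F=(1-r_g/r)(1-\epsilon r_g/r)$, so that $(1+\epsilon)r_g=2M$ and $\epsilon=q/(4M^2)+O(q^2)$. As in [26], use $(1-\epsilon r_g/r)^{1/2}\Psi$ as the dependent variable. To first order in $\epsilon$, Eq. (3.4) then takes the parametrized form with frequency $(1+\epsilon)\omega$ and

$$\alpha_0=2\epsilon\varpi^2,\qquad \alpha_3=\epsilon\,(l^2+l-4),\qquad \alpha_4=\tfrac52\epsilon,\qquad \varpi\equiv2M\omega_{GR}. \tag{3.9}$$

With $\varpi=0.74734-0.17792i$, the fundamental quadrupole mode of either parity is

$$2M\omega=0.74734-0.17792i+(0.1296-0.0106i)\,\frac{\eta Q^2}{M^2}+O\!\left(\frac{Q^4}{M^4}\right). \tag{3.10}$$

As a check, the same steps for the scalar field give $\epsilon=Q^2/(4M^2)$ and $(\alpha_0,\alpha_3,\alpha_4)=\epsilon\,(2\varpi^2,6,\frac12)$. With the scalar coefficients of [26], the shift in $2M\omega$ is $(0.1620-0.0105i)\,Q^2/M^2$. At $Q/M=0.15$ this equals $0.0036-0.0002i$, compared with $0.0037-0.0002i$ in Table I of [8].

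The leading fractional shifts of the real $l=2$ frequency are therefore

$$\frac{\delta\,{\rm Re}\,\omega}{{\rm Re}\,\omega_{GR}}\simeq\frac{Q^2}{M^2}\times\begin{cases}0.167,&\text{scalar field},\\ 0.289,&\text{gravitational, type I},\\ -0.173,&\text{gravitational, type II}.\end{cases} \tag{3.11}$$

Suppose that a measurement limits this shift to a small value $\delta$, for a nonrotating BH of independently known mass. Every analytic completion then requires

$$B\lesssim1.86\,\sqrt\delta\;\frac M\zeta\approx3.1\times10^{38}\,\sqrt\delta\;\frac M{M_\odot}. \tag{3.12}$$

## IV. Conclusions

We have derived the gravitational QNM problem for the LQBHs formed by dust collapse, starting from covariant actions that reproduce their effective dynamics. The axial sector obeys the exact equation (2.19) for all $B\ge0$. At large $B$, the theory is equivalent to GR with a null clock and a shear term, Eq. (2.24). Both parities then share the spectrum of Eq. (3.4) and have no growing modes.

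For analytic completions, this spectrum depends only on $M$ and $5Q^2/3$. The leading shift of the real quadrupole frequency is about $70\%$ larger than the scalar estimate of [8], and the graviton horizon exists only in the smaller range (3.6). For the two-invariant completion the shift has the opposite sign. The test-field spectrum alone therefore does not determine the direction of the effect on GWs.

Three questions remain open. First, we have not analyzed the polar sector at finite $B$. Extended mimetic theories can have short-wavelength instabilities [27], and our large-$B$ stability result does not exclude instabilities caused by the terms dropped in the limit. Second, corrections containing spatial derivatives of $K$, such as the square of its curl, lie outside (2.5). They can vanish in spherical symmetry and still affect GWs, so their coefficients would have to come from the full quantum theory. Finally, a comparison with actual merger remnants requires rotation, for which (2.24) is a natural starting point.
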